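\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\odd}{odd}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Hr}{\widetilde{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{con}[lem]{Construction}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Triple suspensions as orbit spaces]{Triple suspensions as orbit spaces of complexity one torus actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayzenberg and Cherepanov proved that the triple suspension of any finite simplicial complex is homotopy equivalent to the orbit space of a $T^{n-1}$-action, with isolated fixed points and connected stabilizers, on a manifold $X^{2n}$ without odd cohomology. We give a short direct proof. Any nonempty union $Y$ of facets of a Delzant polytope defines a $\CP^1$-bundle over the corresponding toric manifold, and the collapse of one contractible subcomplex shows that the orbit space of this bundle is homotopy equivalent to $\Sigma^3Y$. Every finite homotopy type of $Y$ is obtained by cutting faces off a simplex. Alexander duality is not used. The same argument covers actions in $j$-general position.
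\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Consider an effective smooth action of a compact torus $T^k$ on a closed connected manifold $X^{2n}$, with finitely many fixed points and at least one. Its \emph{complexity} is $n-k$. The action is in \emph{$j$-general position} if any $j$ of the $n$ tangent weights at each fixed point are linearly independent over $\Qo$, and in \emph{general position} if this holds for $j=k$. We are interested in the orbit space $Q=X^{2n}/T^k$ when $H^{\odd}(X^{2n})=0$, a condition which makes the action equivariantly formal. Homology and cohomology are integral throughout.

In complexity zero such an orbit space is acyclic, by Masuda and Panov \cite{MP}. In complexity one, Buchstaber and Terzi\'c \cite{BT} found that the orbit space of the Grassmannian $G_{4,2}$ is a sphere. Karshon and Tolman \cite{KT} proved the same for all Hamiltonian actions of complexity one in general position, and S\"uss \cite{Su} obtained related results for algebraic varieties. Without general position the answer changes, as Cherepanov \cite{Ch} showed for Hessenberg varieties. Ayzenberg and Cherepanov then proved that the homology of $Q$ is unrestricted from degree $3$ on.

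\begin{thm}[{\cite[Theorem 1 and Proposition 4.2]{AC}}]\label{thmMain}
Let $L$ be a nonempty finite simplicial complex. There are a closed smooth manifold $X^{2n}$ with $H^{\odd}(X^{2n})=0$ and an effective action of $T^{n-1}$ on it, with isolated fixed points and connected stabilizers, whose orbit space $Q$ is homotopy equivalent to $\Sigma^3L$. In particular,
\[
\Hr_0(Q)=\Hr_1(Q)=\Hr_2(Q)=0,\qquad \Hr_{i+3}(Q)\cong\Hr_i(L)\quad(i\geqslant0).
\]
\end{thm}

The homological assertion for empty $L$ is the same as for a point, so it is covered too. By a later theorem of Ayzenberg and Masuda \cite[Theorem 2]{AM}, the vanishing in degrees $0,1,2$ cannot be avoided.

The proof in \cite{AC} encodes the Alexander dual of $L$, barycentrically subdivided, in a characteristic function on a prism over the permutohedron. It verifies lattice criteria for the action of a subtorus, replaces $Q$ by a subcomplex of a sphere using Smale's Vietoris theorem, and applies Alexander duality a second time. The vanishing in low degrees and the homotopy type are treated by further arguments. The purpose of this note is to show that these steps can be omitted. We work over the polytope of a toric manifold on which $T^{n-1}$ itself acts. The fixed points and stabilizers are then visible in a single coordinate formula, and $L$ appears in the orbit space without being dualized.

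Several ideas come from earlier work. The use of a $\CP^1$-bundle over a toric variety is due to \cite{AC}, where the manifold is identified afterwards as such a bundle (see Remark~\ref{remCompare}). Realizing a complex by facets of a truncated simplex is an idea of Bosio and Meersseman \cite[Theorem 11.12]{BM}; we use it in the form given by Li and Wang \cite[Theorem 3.2]{LW}, and keep track of normal vectors and vertices. Our model of $Q$ as a quotient of the product of a polytope and $S^2$ is analogous to the general description in \cite{KT}. None of these results is assumed below.

Section~\ref{secPrelims} lists the textbook facts that we need. Section~\ref{secProof} contains the whole proof of Theorem~\ref{thmMain}. In Section~\ref{secDetails} we recover the remaining existence statements of \cite{AC}: the manifold is a projective toric variety, and there is a version for $j$-general position (Theorem~\ref{thmJ}).

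\section{Preliminaries}\label{secPrelims}

A \emph{Delzant polytope} is a convex polytope $P\subset\Ro^d$ of dimension $d\geqslant1$ with rational vertices, such that at each vertex the primitive inward normals of the facets through it form a basis of $\Zo^d$. In particular, $P$ is simple. Its normal fan defines a smooth projective toric variety $B$ of complex dimension $d$, with an effective action of the compact torus $T=T^d$. The following properties are standard \cite[\S\S2.1, 3.1, 4.1, 4.2, 5.2]{Fu}.

\begin{itemize}
\item[(B1)] $H^{\odd}(B)=0$.
\item[(B2)] The moment map $\mu\colon B\to P$ induces a homeomorphism $B/T\cong P$. It has a continuous section $\sigma\colon P\to B$, whose image is the nonnegative part of $B$. For each facet $F$, the preimage $D_F=\mu^{-1}(F)$ is an invariant divisor.
\item[(B3)] $B$ is covered by invariant affine charts $U_v\cong\Co^d$, one for each vertex $v$ of $P$. After an identification $T\cong(S^1)^d$ depending on $v$, the action on $U_v$ is $tz=(t_1z_1,\dots,t_dz_d)$. The divisors $D_F$ with $v\in F$ meet $U_v$ in the $d$ coordinate hyperplanes, and the other $D_F$ miss $U_v$.
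\end{itemize}

\begin{defin}
A \emph{marked polytope} is a Delzant polytope $P$ with a nonempty collection of distinct facets $F_1,\dots,F_m$, called \emph{marked}. We write $Y=F_1\cup\dots\cup F_m$, and $F_I=\bigcap_{i\in I}F_i$ for $I\subseteq[m]=\{1,\dots,m\}$. The \emph{nerve} of the marking is the simplicial complex $N=\{I\subseteq[m]\mid F_I\neq\varnothing\}$.
\end{defin}

We also use two facts from homotopy theory.

\begin{itemize}
\item[(H1)] If $Z$ is a contractible subcomplex of a CW complex $W$, then $W\simeq W/Z$ \cite[Proposition 0.17]{Ha}. Applying this twice to $P\cup\operatorname{Cone}Y$ gives $P/Y\simeq\Sigma Y$.
\item[(H2)] A finite simplicial complex covered by subcomplexes whose nonempty intersections are all contractible is homotopy equivalent to the nerve of the cover \cite[Theorem 10.6]{Bj}. Nonempty intersections of facets are convex, so $Y\simeq N$.
\end{itemize}

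\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

\begin{con}\label{conBundle}
Let $P$ be a marked polytope of dimension $d=n-1$. Put $D=D_{F_1}+\dots+D_{F_m}$, and let $X\to B$ be the $\CP^1$-bundle obtained by adding a point $\infty$ to each fiber of the line bundle $\xi=\mathcal{O}(D)$. It is a closed connected manifold of dimension $2n$.

Explicitly, in the chart $U_v$ let $A\subseteq[d]$ index the coordinate hyperplanes that come from marked facets, and set
\[
f_v(z)=\prod_{i\in A}z_i,\qquad \chi_v(t)=\prod_{i\in A}t_i.
\]
Since $f_v$ is a local equation of $D$, the ratio $g_{uv}=f_u/f_v$ is regular and nowhere zero on $U_u\cap U_v$. The manifold $X$ is glued from the pieces $U_v\times\CP^1$, where $\CP^1=\Co\cup\{\infty\}$, by the maps $(z,w)\mapsto(z,g_{uv}(z)w)$. Let $T$ act on $U_v\times\CP^1$ by
\begin{equation}\label{eqAction}
t(z,w)=(t_1z_1,\dots,t_dz_d,\;\chi_v(t)w).
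\end{equation}
These actions agree on overlaps, because $f_v(tz)=\chi_v(t)f_v(z)$ gives $g_{uv}(tz)\chi_v(t)=\chi_u(t)g_{uv}(z)$. Thus $T=T^{n-1}$ acts smoothly on $X$, and it acts effectively since it does so on $B$.
\end{con}

\begin{lem}\label{lemAction}
We have $H^{\odd}(X)=0$, and all stabilizers of the action are connected. If each vertex of $P$ lies on at least $j\geqslant1$ marked facets, then the fixed point set is finite and nonempty, and the action is in $j$-general position.
\end{lem}

\begin{proof}
The Gysin sequence $H^k(B)\to H^k(X)\to H^{k-2}(B)$ of the oriented $S^2$-bundle $X\to B$, together with (B1), gives $H^{\odd}(X)=0$.

The stabilizer of a point $z\in U_v$ is the coordinate subtorus
\[
T_z=\{t\mid t_i=1\text{ whenever }z_i\neq0\}.
\]
By \eqref{eqAction}, the stabilizer of $(z,w)$ is $T_z$ if $w\in\{0,\infty\}$, and is the kernel of $\chi_v|_{T_z}$ otherwise. The character $\chi_v|_{T_z}$ is either trivial or a product of distinct coordinates of $T_z$. In both cases its kernel is a torus.

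Now suppose $|A|\geqslant j\geqslant 1$ in every chart. Then $\chi_v$ is nontrivial, so the only fixed points in $U_v\times\CP^1$ are $(0,0)$ and $(0,\infty)$. Their weights are $e_1,\dots,e_d$ and $\pm\sum_{i\in A}e_i$, where $e_1,\dots,e_d$ is the standard basis of $\Zo^d$. Up to scaling there is just one linear relation among these vectors, and it involves $|A|+1>j$ of them.
\end{proof}

\begin{lem}\label{lemOrbit}
The orbit space $Q=X/T$ is homotopy equivalent to $\Sigma^3Y$.
\end{lem}

\begin{proof}
The line bundle $\sigma^*\xi$ over the contractible space $P$ is trivial. A trivialization identifies the part of $X$ lying over $\sigma(P)$ with $P\times\CP^1$. This part meets every orbit, so we get a continuous surjection $P\times\CP^1\to Q$.

Two points have the same image exactly when they lie over the same point $z=\sigma(x)$ and differ by an element of $T_z$. The group $T_z$ acts on the fiber by the scalars $\chi_v(t)$, where $U_v$ is any chart containing $z$. If $x\notin Y$, then $z_i\neq0$ for all $i\in A$, and $\chi_v(T_z)=\{1\}$. If $x\in Y$, then $z_i=0$ for some $i\in A$, and $\chi_v(T_z)=S^1$. Since $P\times\CP^1$ is compact and $Q$ is Hausdorff, it follows that
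\begin{equation}\label{eqModel}
Q\cong(P\times\CP^1)/\!\sim,\qquad (x,w)\sim(x,w')\ \text{ if }x\in Y\text{ and }|w|=|w'|.
\end{equation}

In other words, $Q$ is $P\times\CP^1$ attached to $Y\times[0,\infty]$ by the map $(x,w)\mapsto(x,|w|)$ defined on $Y\times\CP^1$. This map is cellular if $P$ is divided into its faces and $\CP^1$ into the points $0$ and $\infty$, the positive real ray and one $2$-cell. So $Q$ is a CW complex, and
\[
Z=(P\times\{\infty\})\cup(Y\times[0,\infty])
\]
is a subcomplex. It deformation retracts onto $P\times\{\infty\}$, hence is contractible. By (H1),
\[
Q\simeq Q/Z=\frac{P\times\CP^1}{(P\times\{\infty\})\cup(Y\times\CP^1)}=(P/Y)\wedge S^2\simeq\Sigma^3Y.\qedhere
\]
\end{proof}

It remains to find a marked polytope with a prescribed nerve.

\begin{lem}\label{lemCut}
Let $n\geqslant2$, and let $L$ be a simplicial complex on $[n]$ which contains all singletons but not $[n]$. There is a marked polytope of dimension $n-1$ with nerve $L$, each of whose vertices lies on a marked facet.
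\end{lem}

\begin{proof}
Begin with the standard simplex in $\Ro^{n-1}$ and mark all its $n$ facets. The nerve contains $L$, and every vertex is on a marked facet. Let $P$ be any marked polytope with these two properties, and suppose that its nerve $N$ has a simplex $I\notin L$. Note that $|I|\geqslant2$. We show that cutting off the face $F_I$ preserves both properties and makes the nerve smaller. After finitely many cuts the nerve will then be $L$.

Let $\lambda_i$ be the primitive inward normal of $F_i$, and $\ell_i$ the affine function with linear part $\lambda_i$ that vanishes on $F_i$. The function $\ell=\sum_{i\in I}\ell_i$ is zero on $F_I$ and positive on the rest of $P$. Take a rational $\varepsilon>0$ smaller than the values of $\ell$ at all vertices outside $F_I$. Put $P'=P\cap\{\ell\geqslant\varepsilon\}$ and mark the sets $F_i\cap P'$, $i\in[n]$.

A face of $P$ misses $P'$ if it is contained in $F_I$. Otherwise it has a vertex with $\ell>\varepsilon$, and meets $P'$ in a face of the same dimension. As $|I|\geqslant 2$, all the $F_i\cap P'$ are therefore facets. Since $P$ is simple, a nonempty face $F_J$ lies in $F_I$ exactly when $J\supseteq I$. Hence the new nerve is $\{J\in N\mid J\not\supseteq I\}$. It contains $L$ but not $I$.

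The vertices of $P$ outside $F_I$ remain vertices of $P'$, on the same facets. Any other vertex $v'$ of $P'$ is the point where $\ell=\varepsilon$ on an edge that leaves $F_I$ at some vertex $v$. This edge lies on all facets through $v$ except one, which is $F_k$ for some $k\in I$. So the normals at $v'$ are obtained from the basis at $v$ by replacing $\lambda_k$ with $\sum_{i\in I}\lambda_i$. They again form a basis of $\Zo^{n-1}$, and $P'$ is Delzant. Finally, $v'$ lies on the marked facet $F_i\cap P'$ for each $i$ in the nonempty set $I\setminus\{k\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If $L$ is a full simplex, replace it by a path with two edges, which has the same homotopy type. Label the vertices of $L$ by $[n]$, take $P$ from Lemma~\ref{lemCut}, and let $X$ be given by Construction~\ref{conBundle}. Lemma~\ref{lemAction} with $j=1$ gives the required properties of the manifold and the action. Lemma~\ref{lemOrbit} and (H2) give $Q\simeq\Sigma^3Y\simeq\Sigma^3L$. The formulas for homology follow by the suspension isomorphism.
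\end{proof}

\section{Details and generalizations}\label{secDetails}

\begin{prop}\label{propToric}
For every marked polytope, $X$ is a smooth projective toric variety and the action of $T$ on it is Hamiltonian.
\end{prop}

\begin{proof}
The variety $X=\mathbb{P}(\xi\oplus\mathcal{O})$ is the projectivization of an algebraic vector bundle over a smooth projective variety, so it is smooth and projective. Formula \eqref{eqAction} makes sense for $t\in(\Co^*)^{d}$. Together with the rescalings of $w$, it defines an action of $(\Co^*)^{d+1}$ with a free dense orbit. Averaging a K\"ahler form over $T$ gives an invariant symplectic form, and a moment map exists because $H^1(X;\Ro)=0$.
\end{proof}

To pass to $j$-general position, it is enough to multiply the polytope by a simplex.

\begin{thm}[{cf. \cite[Theorem 2]{AC}}]\label{thmJ}
Let $M$ be a nonempty finite simplicial complex and $j\geqslant1$. There are a smooth projective toric variety $X^{2n}$ with $H^{\odd}(X^{2n})=0$ and an effective Hamiltonian action of $T^{n-1}$ on it, in $j$-general position and with connected stabilizers, whose orbit space is homotopy equivalent to $\Sigma^{j+2}M$.
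\end{thm}

\begin{proof}
The case $j=1$ is Theorem~\ref{thmMain} with Proposition~\ref{propToric}, so let $j\geqslant2$. As before, we may assume that $M$ is not a full simplex, and take $P$ with nerve $M$ from Lemma~\ref{lemCut}. In the Delzant polytope $P\times\Delta^{j-1}$, mark the facets $F_i\times\Delta^{j-1}$ with $F_i$ marked in $P$, and all $j$ facets $P\times G$ with $G$ a facet of $\Delta^{j-1}$. Every vertex lies on at least $1+(j-1)=j$ marked facets. The nerve is the join $M*\partial\Delta^{j-1}\cong\Sigma^{j-1}M$. Now apply Lemmas~\ref{lemAction} and~\ref{lemOrbit}, (H2) and Proposition~\ref{propToric}.
\end{proof}

\begin{rem}\label{remCompare}
The manifold of \cite{AC} is the case of Construction~\ref{conBundle} in which $P$ is the permutohedron. Its facets are indexed by the nonempty proper subsets of $[n]$. Marking those indexed by simplices of $L$ gives the barycentric subdivision of $L$ as the nerve, so Lemmas~\ref{lemAction} and~\ref{lemOrbit} apply to that manifold as well.

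Lemma~\ref{lemCut} gives examples of the same dimension, in general over smaller polytopes. If $I$ is always chosen minimal, one cut is made for each minimal non-face of $L$ other than $[n]$. For the six-vertex triangulation of $\Ro P^2$ the resulting polytope has $16$ facets, whereas the permutohedron has $62$.
\end{rem}

\end{document}
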